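\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\forall\ }
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Var}{Var}

\newtheorem{pro}{Proposition}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{On a short proof of the separation cut-off\\
for Brownian motions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Arnaudon,
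Coulibaly-Pasquier and Miclo: the diffusion generated by the Laplacian on the
sphere of dimension $n+1$ has a cut-off in separation at time $\ln(n)/n$.
It\^o's formula, applied to the averages of $(1-\cos)^k$ over balls, shows that
their strong stationary time is distributed as a sum of independent exponential
variables of rates $k(k+n)$, $k\geq1$. A telescoping sum then gives the cut-off.
The proof needs no estimate of the drift, no asymptotics of integrals in the
dimension and no spectral theory.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Brownian motion on spheres, cut-off in separation,
strong stationary times, intertwining, moment duality.

\smallskip
\noindent\textbf{MSC2020:} primary: 58J65, secondary: 58J35, 60J60.
}

\section{Introduction}

For $n\geq1$, let $X:=(X(t))_{t\geq0}$ be the diffusion on the unit sphere
$\Sph^{n+1}\subset\RR^{n+2}$ which starts from a point $x_0$ and is generated by
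the Laplacian $\Delta$, that is, a Brownian motion run at twice the usual speed.
Its law $\cL(X(t))$ tends to the uniform probability $\cU$, and in high dimension
it does so abruptly. In total variation the transition takes place at time
$\ln(n)/(2n)$, by a result of Saloff-Coste \cite{SC}. Arnaudon,
Coulibaly-Pasquier and Miclo \cite{ACM} located it at time $\ln(n)/n$ for the
separation discrepancy
\[
\fs(\mu,\cU)\ :=\ \esssup_{\cU}\Big(1-\frac{d\mu}{d\cU}\Big).
\]
They reduce the question to the hitting time of a one-dimensional diffusion,
whose drift they analyse on two scales and then replace by carefully built
approximations. We know of three later proofs. The same authors \cite{ACMrot},
and then B\'en\'efice and Coulibaly-Pasquier \cite{BC}, write the mean and
variance of the hitting time as iterated integrals by means of a Green operator,
and estimate these integrals for large $n$. The window $1/n$ is obtained in
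\cite{BC}. Coulibaly-Pasquier \cite{CP} diagonalizes the Green operator with the
help of Jacobi polynomials, and deduces the moments of the hitting time, then its
tail distribution, and finally a Gumbel profile. These three papers also treat
other manifolds. For the sphere, we show here that two ingredients are enough:
(1) the elementary formula for the Laplacian of $(1-\cos)^k$, and (2) one
application of It\^o's formula.

\medskip
The hitting time comes from a duality in the sense of Diaconis and Fill
\cite{DF}. Coulibaly-Pasquier and Miclo \cite{CM} associated with $X$ a randomly
evolving ball centered at $x_0$, which is initially reduced to its center and
covers the sphere at a time $\tau_n$. Under the couplings of \cite{ACMcoupl},
$\tau_n$ is a strong stationary time for $X$. The two statements below are the
main results of \cite{ACM}. The first one concerns the mean.

\begin{theo}\label{mean}
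For all $n\geq1$,
\[
\EE[\tau_n]\ =\ \frac1n\sum_{k=1}^n\frac1k .
\]
In particular $\EE[\tau_n]\sim\ln(n)/n$ as $n\to\infty$.
\end{theo}

The second one is the cut-off.

\begin{theo}\label{cutoff}
For all $n\geq2$ and $r>0$,
\[
\PP\Big[\tau_n>(1+r)\frac{\ln(n)}n\Big]+\PP\Big[\tau_n<(1-r)\frac{\ln(n)}n\Big]
\ \leq\ \frac{3}{r^2\ln^2(n)} .
\]
In particular, for fixed $r$, both probabilities tend to $0$ as $n\to\infty$.
\end{theo}

They are stated in \cite{ACM} in their asymptotic form. The explicit form comes
at no extra cost.

Here is the precise definition of $\tau_n$. The radius $R:=(R(t))_{t\geq0}$ of the
ball is the continuous process in $[0,\pi]$ which starts from $0$, is positive at
positive times ($0$ is an entrance boundary), stays at $\pi$ from the time
\[
\tau_n\ :=\ \inf\{t\geq0\,:\,R(t)=\pi\}
\]
onward, and satisfies on $(0,\tau_n)$
\begin{equation}\label{R}
dR(t)\ =\ \sqrt2\,dB(t)+b_n(R(t))\,dt,
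\qquad
b_n(\theta)\ :=\ \frac{2\sin^n(\theta)}{\int_0^\theta\sin^n(u)\,du}-n\cot(\theta),
\end{equation}
where $B$ is a standard real Brownian motion. This definition is all that we take
from the works above. Even the finiteness of $\tau_n$ and its relation to the
separation discrepancy will be proved below.

Both theorems follow in a few lines from an identity in law. Set
\[
\fo k\geq1,\qquad \lambda_k\ :=\ k(k+n),
\]
and let $(E_k)_{k\geq1}$ be independent exponential variables of mean $1$.

\begin{theo}\label{law}
For all $n\geq1$, the time $\tau_n$ has the same law as
$S:=\sum_{k\geq1}E_k/\lambda_k$.
\end{theo}

\begin{rem}
The contribution of this note is the proof, as the form of this law is to be
expected. The $\lambda_k$ are the non-zero eigenvalues of $-\Delta$, and such
sums are classical for birth and death chains, where Diaconis and Saloff-Coste
\cite{DSC} derive separation cut-offs from their mean and variance, as we shall
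do. For one-dimensional diffusions, see Kent \cite{Kent}, Cheng and Mao
\cite{ChM} and Fill and Lyzinski \cite{FL}. Hudec \cite{Hudec} treats an
absorption time of the Wright--Fisher diffusion by intertwining with a pure birth
process. The distribution of $\tau_n$ itself was determined spectrally in
\cite{CP}.

The two identities behind our argument are also known. Formula \eqref{ladder} is a
case of the moment duality between the Wright--Fisher diffusion and a pure death
process, see Ethier and Griffiths \cite{EG} and Griffiths and Span\`o
\cite[Section~2]{GS}. Mijatovi\'c, Mramor and Uribe Bravo \cite{MMU} used the
resulting mixture formula to simulate spherical Brownian motion. Formula
\eqref{inter} is the intertwining relation of \cite{CM}, which is applied to
eigenfunctions in \cite{CP}. The simplification comes from applying it to
normalized powers of $1-\cos$ instead. Their images take values in $[0,1]$ and
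converge to the indicator function of the absorbing point, so dominated
convergence replaces the eigenfunction expansion.
\end{rem}

These test functions are built in the next section. Section~\ref{absorption}
contains the proofs of Theorems \ref{law}, \ref{mean} and \ref{cutoff}. The last
section returns to the sphere, where the same functions show that the tail of
$\tau_n$ is exactly the separation discrepancy.

\section{Construction of the test functions}\label{test}

Fix $n\geq1$ and denote by $L:=\partial^2+b_n\partial$ the generator of \eqref{R}.
This section is devoted to the following statement.

\begin{pro}\label{g}
There are continuous functions $g_k:[0,\pi]\to[0,1]$, $k\geq0$, smooth on
$(0,\pi)$, such that $g_0=1$ and
\begin{itemize}
\item[\rm(i)] $g_k(0)=0$ and $g_k(\pi)=1$, for all $k\geq1$;
\item[\rm(ii)] $\lim_{k\to\infty}g_k(\theta)=0$, for all $\theta\in[0,\pi)$;
\item[\rm(iii)] $Lg_k=\lambda_k(g_{k-1}-g_k)$ on $(0,\pi)$, for all $k\geq1$.
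\end{itemize}
\end{pro}

Let $w$ be the probability density on $[0,\pi]$ proportional to $\sin^n$, and let
$I(\theta):=\int_0^\theta w$. The radial part of $\Delta$ is the operator
\[
Af\ :=\ f''+n\cot\cdot f'\ =\ \frac{(wf')'}{w}.
\]
For $k\geq0$, define
\[
f_k\ :=\ c_k(1-\cos)^k,\qquad\text{where $c_k>0$ is such that }\int_0^\pi f_kw=1 .
\]
These functions are non-decreasing on $[0,\pi]$, and $f_0=1$. The value of $c_k$
will not be needed.

\begin{lem}\label{f}
We have
\begin{equation}\label{ladder}
\fo k\geq1,\qquad Af_k\ =\ \lambda_k(f_{k-1}-f_k),
\end{equation}
and $\lim_{k\to\infty}f_k(\theta)=0$ for all $\theta\in[0,\pi)$.
\end{lem}

\begin{proof}
The function $z:=1-\cos$ satisfies $Az=(n+1)(1-z)$ and $(z')^2=z(2-z)$. Hence
\begin{align*}
A(z^k)\ &=\ k(n+1)z^{k-1}(1-z)+k(k-1)z^{k-1}(2-z)\\
&=\ k(n+2k-1)z^{k-1}-\lambda_kz^k ,
\end{align*}
so $Af_k=\alpha_kf_{k-1}-\lambda_kf_k$ for some constant $\alpha_k$. Integrating
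against $w$ gives $\alpha_k-\lambda_k=[wf_k']_0^\pi=0$, which is \eqref{ladder}.

Next, given $\theta\in[0,\pi)$, choose $\eta\in(\theta,\pi)$. Since
$1\geq\int_\eta^\pi f_kw\geq f_k(\eta)(1-I(\eta))$, we get
\[
f_k(\theta)\ \leq\ \frac1{1-I(\eta)}\Big(\frac{z(\theta)}{z(\eta)}\Big)^k
\ \xrightarrow[k\to\infty]{}\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{g}]
Take for $g_k(\theta)$ the average of $f_k$ over the ball of radius $\theta$:
\[
g_k(\theta)\ :=\ \frac1{I(\theta)}\int_0^\theta f_kw
\quad\text{for }\theta\in(0,\pi],\qquad g_k(0)\ :=\ f_k(0).
\]
This function is continuous on $[0,\pi]$ and smooth on $(0,\pi)$, we have $g_0=1$,
and (i) holds. As a running average of the non-decreasing function $f_k$, it is
non-decreasing and at most $f_k$. Thus $0\leq g_k\leq\min(1,f_k)$, and (ii)
follows from Lemma~\ref{f}.

For (iii), observe that $b_n=(\ln(I^2/w))'$, and that
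\[
\Big(\frac{I^2}{w}\,g_k'\Big)(\theta)\ =\ f_k(\theta)I(\theta)-\int_0^\theta f_kw
\]
has derivative $f_k'I$. Therefore, on $(0,\pi)$,
\begin{equation}\label{inter}
Lg_k\ =\ \frac{w}{I^2}\Big(\frac{I^2}{w}\,g_k'\Big)'\ =\ \frac{wf_k'}{I}
\ =\ \frac1{I}\int_0^{\,\cdot}(Af_k)\,w ,
\end{equation}
and by \eqref{ladder} the last expression equals $\lambda_k(g_{k-1}-g_k)$.
\end{proof}

\section{The law of the absorption time}\label{absorption}

We now evaluate the test functions along $R$. Passing from $g_{k-1}$ to $g_k$ will
amount to adding one exponential variable.

\begin{proof}[Proof of Theorem \ref{law}]
Set $u_k(t):=\EE[g_k(R(t))]$, so that $u_0=1$. We claim that
\begin{equation}\label{ode}
\fo k\geq1,\ \fo t\geq0,\qquad
u_k(t)\ =\ \lambda_k\int_0^t\big(u_{k-1}(s)-u_k(s)\big)\,ds .
\end{equation}
Indeed, for $0<\varepsilon<t$ and $m\geq1$, let
$\sigma_m:=t\wedge\inf\{s\geq\varepsilon:R(s)\notin(1/m,\pi-1/m)\}$.
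It\^o's formula and Proposition~\ref{g}(iii) give
\[
\EE[g_k(R(\sigma_m))]-u_k(\varepsilon)
\ =\ \lambda_k\,\EE\Big[\int_\varepsilon^{\sigma_m}(g_{k-1}-g_k)(R(s))\,ds\Big].
\]
As $m\to\infty$, $\sigma_m$ increases to $t\wedge(\tau_n\vee\varepsilon)$, and
bounded convergence applies on both sides. The limit time can be replaced by $t$,
because after $\tau_n$ the process stays at $\pi$, where $g_{k-1}-g_k$ vanishes.
Letting $\varepsilon\to0$ and using $g_k(0)=0$, we obtain \eqref{ode}.

The solution of the linear equation \eqref{ode} is
\begin{equation}\label{conv}
u_k(t)\ =\ \int_0^t\lambda_ke^{-\lambda_ks}\,u_{k-1}(t-s)\,ds ,
\end{equation}
the convolution of $u_{k-1}$ with the density of $E_k/\lambda_k$. By induction,
\[
\EE[g_k(R(t))]\ =\ \PP\Big[\frac{E_1}{\lambda_1}+\cdots+\frac{E_k}{\lambda_k}\leq t\Big].
\]
Let $k\to\infty$. The right-hand side decreases to $\PP[S\leq t]$. By (i), (ii)
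and bounded convergence, the left-hand side tends to
$\PP[R(t)=\pi]=\PP[\tau_n\leq t]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mean} and \ref{cutoff}]
Since $n/\lambda_k=1/k-1/(k+n)$, Theorem~\ref{law} yields
\[
\EE[n\tau_n]\ =\ \sum_{k\geq1}\Big(\frac1k-\frac1{k+n}\Big)\ =\ \sum_{k=1}^n\frac1k
\ \in\ [\ln(n),\ln(n)+1],
\]
which is Theorem~\ref{mean}, and
\[
\Var(n\tau_n)\ =\ \sum_{k\geq1}\Big(\frac1k-\frac1{k+n}\Big)^2
\ \leq\ \sum_{k\geq1}\frac1{k^2}\ \leq\ 2 .
\]
Hence $\EE[(n\tau_n-\ln(n))^2]\leq3$, and Markov's inequality gives
Theorem~\ref{cutoff}.
\end{proof}

\section{On sharpness and the cut-off profile}\label{sharp}

The proof of the main results is complete. To translate them into statements
about $X$, one needs the sharpness of $\tau_n$, which is drawn in \cite{ACM} from
the couplings and from an extension of Remark~2.39 of \cite{DF}. Given
Theorem~\ref{law}, it can also be read off the mixture formula of \cite{EG,MMU}.
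We include a direct argument, so that the cut-off for $X$ depends on neither.

\begin{pro}\label{sep}
For all $n\geq1$ and $t>0$, we have $\fs(\cL(X(t)),\cU)=\PP[\tau_n>t]$.
\end{pro}

\begin{proof}
Let $p_t$ be the density of $\cL(X(t))$ with respect to $\cU$. It is continuous,
being a heat kernel. Fix $y\in\Sph^{n+1}$ and consider the smooth functions
\[
F_k(x)\ :=\ c_k(1+\langle x,y\rangle)^k\ =\ f_k(\rho(x)),\qquad x\in\Sph^{n+1},
\]
where $\rho$ is the Riemannian distance to $-y$. Under $\cU$, the function $\rho$
has density $w$, so $F_k$ is a probability density with respect to $\cU$. By
Lemma~\ref{f} and the monotonicity of $f_k$, it tends to $0$ uniformly outside any
neighborhood of $y$. Consequently
\[
v_k(t)\ :=\ \EE[F_k(X(t))]\ =\ \int F_k\,p_t\,d\cU\ \xrightarrow[k\to\infty]{}\ p_t(y).
\]
By \eqref{ladder}, we have $\Delta F_k=\lambda_k(F_{k-1}-F_k)$ for $k\geq1$, away
from $\pm y$ and thus everywhere by continuity. So
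$v_k'=\lambda_k(v_{k-1}-v_k)$, that is,
\[
v_k(t)\ =\ e^{-\lambda_kt}F_k(x_0)+\int_0^t\lambda_ke^{-\lambda_ks}\,v_{k-1}(t-s)\,ds .
\]
The first term is non-negative, and it vanishes when $y=-x_0$. Since $v_0=u_0=1$,
comparison with \eqref{conv} shows by induction that $v_k\geq u_k$, with equality
when $y=-x_0$. Letting $k\to\infty$, we get
\[
\min_{y\in\Sph^{n+1}}p_t(y)\ =\ p_t(-x_0)\ =\ \PP[\tau_n\leq t].
\]
By continuity, this minimum is also the essential infimum of $p_t$.
\end{proof}

We end by recovering the heat kernel bound of \cite{ACM}, with an explicit
constant, and the profile found in \cite{CP} for spheres.

\begin{cor}
For $n\geq2$, $r>0$ and $t=(1+r)\ln(n)/n$, we have
\[
\Vert\cL(X(t))-\cU\Vert_{\mathrm{tv}}\ \leq\ \fs(\cL(X(t)),\cU)\ =\ 1-\min p_t
\ \leq\ \frac3{r^2\ln^2(n)} ,
\]
where $\Vert\mu-\cU\Vert_{\mathrm{tv}}:=\sup_C|\mu(C)-\cU(C)|$. Moreover,
\[
\fo c\in\RR,\qquad
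\lim_{n\to\infty}\fs\Big(\cL\Big(X\Big(\frac{\ln(n)+c}{n}\Big)\Big),\cU\Big)
\ =\ 1-\exp(-e^{-c}).
\]
\end{cor}

\begin{proof}
The total variation equals $\int(1-p_t)_+\,d\cU\leq1-\min p_t$, so the first
assertion follows from Proposition~\ref{sep} and Theorem~\ref{cutoff}.

For the second one, let $M_n:=\sum_{k=1}^nE_k/k$. By lack of memory (R\'enyi's
representation), $M_n$ has the law of $\max(E_1,\dots,E_n)$. For $n$ large, we
thus have
\[
\PP[M_n\leq\ln(n)+c]\ =\ \Big(1-\frac{e^{-c}}n\Big)^n
\ \xrightarrow[n\to\infty]{}\ \exp(-e^{-c}).
\]
The variable $nS-M_n$ is centered, and its variance is at most
$\sum_{k\leq n}(k+n)^{-2}+\sum_{k>n}k^{-2}\leq2/n$. Hence $nS-\ln(n)$ has the same
limit law as $M_n-\ln(n)$, and we conclude by Theorem~\ref{law} and
Proposition~\ref{sep}.
\end{proof}

\end{document}
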